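# The Bärenz–Cui invariants of 4-manifolds are exactly the twisted finite gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bärenz expressed Cui's state sum for a $G$-crossed braided spherical fusion category as a sum over labelled Kirby diagrams with 3-handles. We determine this invariant for every category and every closed oriented 4-manifold. It equals the normalised Crane–Yetter invariant of the equivariantisation. Up to an explicit Euler factor, it is the sum of a bordism character over twisted spin structures with a finite gauge group. Conversely, every such sum is a unitary Crane–Yetter invariant, up to Euler and signature factors. So is the normalised partition function of every unitary 4-dimensional TQFT whose state space on $S^3$ is one-dimensional. Consequently these state sums classify closed oriented 4-manifolds with finite fundamental group up to stable diffeomorphism, and they are not homotopy invariants. We also disprove a conjecture of Bärenz and Barrett.

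## 1. Introduction

Manifolds are smooth, compact and oriented, and categories are $\mathbb C$-linear. The letter $M$ denotes a closed connected 4-manifold, with Euler characteristic $\chi$ and signature $\sigma$.

Cui [Cu] defined a state sum $Z_{\mathcal C}(M)$ for each $G$-crossed braided spherical fusion category $\mathcal C$. The main theorem of Bärenz [Ba] says that an invariant $I_{\mathcal C}$, defined from Kirby diagrams with 3-handles, satisfies
$$I_{\mathcal C}(M)=|G|\,(\dim\mathcal C)^{1-\chi}\,Z_{\mathcal C}(M).\tag{1}$$
For $G=1$, the category $\mathcal C$ is a ribbon fusion category and $Z_{\mathcal C}$ is the Crane–Yetter invariant $CY_{\mathcal C}$ [CKY]. Formula (1) gives a method of computation. Here we determine which functions of $M$ it computes.

### Previous results

* Bärenz showed that $I_{\mathcal C}$ does not detect exotic smooth structures when a certain Gauss sum is nonzero. Reutter [Re] proved that every semisimple 4-dimensional TQFT gives a stable diffeomorphism invariant, and a homotopy invariant if it has no fermions.
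* Reutter and Schommer-Pries [RS] proved that homotopy-theoretic finite path integrals distinguish stable diffeomorphism classes of 4-manifolds with finite fundamental group. To my knowledge, no such lower bound was known for $CY$ or $Z_{\mathcal C}$.
* Closed formulas for $CY$ are known for modular categories [CKY], for representation categories of finite groups [BB], and for cyclic pointed categories [Br]. Bärenz and Barrett conjectured that the invariant of a modularisable category is the product of the invariants of its symmetric centre and of its modularisation [BB, Conj. 8.1]. Brewis [Br] proved this for cyclic pointed categories and their orthogonal sums, and records the general case as open. The comparison of $Z_{\mathcal C}$ with the Crane–Yetter invariant of the equivariantisation is raised in [Cu, §7].
* A description by finite gauge theory is expected from physics [LKW] and from the algebraic classification of fusion 2-categories [D+]. Johnson-Freyd and Reutter [JR] note that every group 4-cocycle occurs as the obstruction class of a braided fusion category. For the related fermionic state sums of [TKBB, DYY], bordism invariance and invertibility were left unproved; see [Hö, §1.2].

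### New results

A *supergroup* is a pair $\mathbf H=(H,z)$, where $H$ is a finite group and $z$ is central with $z^2=1$. We allow $z=1$. An *$\mathbf H$-structure* on a manifold is a lift of its stable tangent bundle to $(\mathrm{Spin}\times H)/\langle(-1,z)\rangle$. Let $\Omega_4^{\mathbf H}$ be the resulting bordism group.

Let $\hat\pi(M)$ be the fundamental group of the oriented frame bundle of $M$, and let $\zeta\in\hat\pi(M)$ be the class of a full rotation of the frame. Isomorphism classes of $\mathbf H$-structures on $M$ correspond to conjugacy classes in the finite set
$$\Phi(M)=\{\phi:\hat\pi(M)\to H\mid \phi(\zeta)=z\}.$$
For a homomorphism $\omega:\Omega_4^{\mathbf H}\to\mathbb C^\times$, put
$$DW_{\mathbf H,\omega}(M)=\sum_{\phi\in\Phi(M)}\omega[M,\phi].$$

**Theorem A.** Let $\mathcal C$ be any $G$-crossed braided spherical fusion category, faithfully graded or not, with equivariantisation $\mathcal C^G$. Then $I_{\mathcal C}=I_{\mathcal C^G}$. Equivalently, $Z_{\mathcal C}=|G|^{-\chi}\,CY_{\mathcal C^G}$.

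By Deligne's theorem [De], the symmetric centre of a ribbon fusion category $\mathcal B$ is the category of representations of a finite group $H$, with a possibly super symmetry. Its twist is given by a central element $z\in H$ with $z^2=1$. We call $(H,z)$ the supergroup of $\mathcal B$.

**Theorem B.** Let $\mathcal B$ be any ribbon fusion category, with supergroup $\mathbf H$. There is a homomorphism $\omega:\Omega_4^{\mathbf H}\to\mathbb C^\times$ such that, for all $M$,
$$I_{\mathcal B}(M)=\Big(\frac{|H|}{\dim\mathcal B}\Big)^{\chi/2-1}DW_{\mathbf H,\omega}(M).$$

**Theorem C.** For every $\mathbf H$ and $\omega$ there are a unitary ribbon fusion category $\mathcal B$ and constants $a>0$, $b\in\mathbb C^\times$ such that $DW_{\mathbf H,\omega}(M)=a^{\chi-2}\,b^{\sigma}\,I_{\mathcal B}(M)$ for all $M$.

A TQFT is *unitary* if it takes values in finite-dimensional Hilbert spaces and sends reversed cobordisms to adjoint maps. It is not assumed to be extended.

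**Theorem D.** Let $Z$ be a unitary 4-dimensional TQFT with $\dim Z(S^3)=1$. There are $\mathbf H$, $\omega$ and $c>0$ such that $Z(M)=c^{\chi}\,|H|^{-1}DW_{\mathbf H,\omega}(M)$ for all $M$.

**Corollary E.** Let $M$ and $M'$ have finite fundamental groups. The following are equivalent:

1. $I_{\mathcal C}(M)=I_{\mathcal C}(M')$ for all $G$ and $\mathcal C$.
2. $I_{\mathcal B}(M)=I_{\mathcal B}(M')$ for all unitary ribbon fusion categories $\mathcal B$.
3. $M\#r(S^2\times S^2)\cong M'\#r(S^2\times S^2)$ as oriented manifolds, for some $r$.

In particular, some unitary Crane–Yetter invariant distinguishes two homotopy equivalent closed oriented 4-manifolds.

**Corollary F.** The Bärenz–Barrett conjecture is false, even for unitary categories.

These results concern the values on closed oriented manifolds. We do not claim equivalences of extended field theories.

The main new tool is Lemma 5.1, which extracts a unitary ribbon category from a non-extended unitary theory. It uses the universal construction of [BHMV]. Positivity and Doplicher–Roberts duality are combined for a different reconstruction problem in [MW]. Theorem C also uses the symmetry extension method of [WWW, Ta]. Theorem A is a 4-dimensional counterpart of the relation between equivariantisation and orbifolding [SW].

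## 2. Kirby diagrams and the proof of Theorem A

Take a handle decomposition of $M$ with one 0-handle, one 4-handle and $k_i$ handles of index $i$. Let $M_i$ be the union of the handles of index at most $i$. Let $L\subset\partial M_1$ be the attaching link of the 2-handles, and let $K$ be the Kirby diagram.

For a ribbon fusion category $\mathcal B$, the Kirby colour is $R_{\mathcal B}=\sum_X d_X[X]$, summed over simple objects. The projection of an object $X$ onto its $\mathbf 1$-isotypic part is $P_X=\sum_\alpha\alpha\tilde\alpha$, where $\alpha$ runs over a basis of $\mathrm{Hom}(\mathbf 1,X)$ and $\tilde\alpha$ over the dual basis. Colour $L$ by $R_{\mathcal B}$, insert $P$ at each 1-handle, and call the value $\langle K\rangle_{\mathcal B}$. Then
$$I_{\mathcal B}(M)=(\dim\mathcal B)^{k_1-k_2}\langle K\rangle_{\mathcal B}.\tag{2}$$

In the $G$-crossed case, Bärenz defines
$$I_{\mathcal C}(M)=(\dim\mathcal C)^{k_1-k_2}\sum_g\langle K,g\rangle,$$
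where $g$ runs over the labellings of the 3-handles by elements of $G$. The attaching spheres of the 3-handles appear as sheets, and $\langle K,g\rangle$ is evaluated as follows. Each 2-handle is coloured by $\sum d_X[X]$, over the simple $X$ whose degree is the signed product of the labels of the incident sheets. The two feet of a 1-handle carry dual bases, and crossings are crossed braidings. Every strand and foot is acted on by the signed product of the labels of the sheets between it and the viewer.

*Proof of Theorem A.* We may assume that $\mathcal C$ is strict [Cu, §2.2]. Put $\mathcal B=\mathcal C^G$; see [DGNO, §4]. Its objects are pairs $(V,u_g:{}^gV\to V)$. Its braiding on $V_g\otimes V'$ is the crossed braiding followed by $u'_g\otimes1$. The forgetful functor to $\mathcal C$ is pivotal, and $\dim\mathcal B=|G|\dim\mathcal C$.

The adjoint of the forgetful functor is $\mathrm{Ind}\,X=\bigoplus_h{}^hX$, where $u_g$ maps the summand $h$ identically onto the summand $gh$. Frobenius reciprocity, and averaging over the $G$-action on $\mathrm{Hom}_{\mathcal C}(\mathbf 1,V)$, give
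$$R_{\mathcal B}=\sum_{X\in\mathrm{Irr}\,\mathcal C}d_X[\mathrm{Ind}\,X],\qquad P_V=\frac1{|G|}\sum_{g\in G}\sum_\alpha u_g\circ{}^g\alpha\circ\tilde\alpha .$$
Here $\alpha$ runs over a basis of $\mathrm{Hom}_{\mathcal C}(\mathbf 1,V)$.

Substitute both formulas into $\langle K\rangle_{\mathcal B}$, evaluate in $\mathcal C$, and expand the direct sums. The result is $|G|^{-k_1}$ times a sum over *states*. A state consists of:

* a simple object $X_j$ for each component $L_j$;
* an element $g_i\in G$ for each 1-handle;
* an element $h_a\in G$ for each arc $a$ of the diagram, where arcs end at undercrossings and at feet.

An arc $a$ of $L_j$ carries the object ${}^{h_a}X_j$. Passing under an arc of degree $g$ must multiply $h_a$ on the left by $g^{\pm1}$. Passing over the $i$-th handle must multiply it by $g_i^{\pm1}$. The total degree at each foot must be trivial. A state contributes $\prod_j d_{X_j}$ times the diagram in $\mathcal C$ with crossed braidings at the crossings and $\sum_\alpha{}^{g_i}\alpha\otimes\tilde\alpha$ at the feet.

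By the Wirtinger presentation, the degrees of the arcs and the $g_i$ define a homomorphism $\rho:\pi_1(\partial M_1\setminus L)\to G$, with base point at the viewer. Regard $\rho$ as a $G$-bundle trivialised along the lines of sight. The rules for the $h_a$ say exactly that they form a section over each blackboard longitude $\lambda_j$, and that the meridional holonomy in this section is $\deg X_j$.

Such sections exist exactly when $\rho$ kills every $\lambda_j$, that is, when $\rho$ factors through $\pi_1(\partial M_2)$. There are then $|G|$ sections for each $j$. Replacing the $h_a$ along $L_j$ by $h_ak$, and $X_j$ by ${}^{k^{-1}}X_j$, does not change the contribution. Hence
$$\langle K\rangle_{\mathcal B}=|G|^{k_2-k_1}\sum_{\rho:\,\pi_1(\partial M_2)\to G}\langle K,\rho\rangle,\tag{3}$$
where $\langle K,\rho\rangle$ is the sum over the $X_j$ for any one choice of sections.

Cutting $\partial M_2$ along the attaching spheres of the 3-handles leaves a punctured $S^3$. So homomorphisms $\rho$ correspond bijectively to labellings $g$: the bundle is trivialised off the sheets and jumps by the label across each sheet. The longitudes miss the sheets, so this trivialisation provides a choice of sections.

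For this choice, $h_a$ is the product of the labels of the sheets covering $a$. If the tops of the two feet of the $i$-th handle are covered by sheets with products $k$ and $k'$, then $g_i=kk'^{-1}$. The change of basis $\alpha\mapsto{}^{k'}\alpha$ turns $\sum{}^{g_i}\alpha\otimes\tilde\alpha$ into $\sum{}^k\alpha\otimes{}^{k'}\tilde\alpha$. Thus $\langle K,\rho\rangle=\langle K,g\rangle$.

Now (2) and (3) give $I_{\mathcal B}=I_{\mathcal C}$. The second form of the theorem follows from (1). ∎

For example, $\mathbb Z/2$ acting by inversion on $\mathrm{Vec}_{\mathbb Z/3}$ has equivariantisation $\mathrm{Rep}(S_3)$. The value 18 found in [Ba] on $S^1\times S^1\times S^2$ is the number of commuting pairs in $S_3$.

## 3. From line operators to bordism characters

This section contains the argument common to Theorems B and D.

Let $N$ be a compact group with central elements $u,z$ satisfying $u^2=z^2=1$. Let $\mathcal E=\mathrm{Rep}(N,u,z)$ be the ribbon category of finite-dimensional representations, graded by $u$, with the Koszul symmetry and with twist $z$. The pivotal trace of $h\in N$ on $V$ is $\mathrm{tr}_V(h)=\mathrm{Tr}(uzh\,|\,V)$.

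Let $H\subset N$ be a finite normal subgroup containing $z$. Let $R$ be a linear combination of objects such that
$$\mathrm{tr}_R(h)=|H|\,\delta_{h,1}\qquad(h\in H).\tag{4}$$

Put $B=[0,1]^4$. Consider $\mathcal E$-coloured framed graphs $T\subset B\#M$, with coupons, whose ends lie in standard position on the bottom and top of $B$. A *line theory* with constant $x>0$ assigns to each such graph a morphism $\langle M,T\rangle$ of $\mathcal E$, subject to three axioms.

* **(L1)** The value depends only on the diffeomorphism type of $(B\#M,T)$ relative to the boundary. It respects composition and tensor product, under which the manifolds are connect-summed. For $M=S^4$ it is the usual graphical calculus, and the linear relations of that calculus may be applied inside any 4-ball.
* **(L2)** A strand running once over the handle of $B\#(S^1\times S^3)$ has value $x\,|H|^{-1}\sum_{h\in H}h$.
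* **(L3)** If $M'$ is obtained by surgery on a framed circle $\ell$ disjoint from $T$, then $\langle M',T\rangle=x^{-1}\langle M,T\sqcup\ell\rangle$, with $\ell$ coloured by $R$.

**Proposition 3.1.** For every line theory there is a homomorphism $\omega:\Omega_4^{\mathbf H}\to\mathbb C^\times$, where $\mathbf H=(H,z)$, such that
$$\langle M,\emptyset\rangle=(|H|/x)^{\chi/2-1}\,DW_{\mathbf H,\omega}(M).$$

*Proof.* **Step 1: holonomy distributions.** We multiply loops in the order of composition of maps. Given $\delta\in\hat\pi(M)^k$, take $k$ vertical strands and let the $j$-th make a detour along the framed loop $\delta_j$. In dimension four, this determines the framed tangle up to isotopy.

With colours $V_1,\dots,V_k$, its value is an endomorphism $\Theta_\delta$ of $V_1\otimes\dots\otimes V_k$. Coupons slide along strands, so $\Theta_\delta$ is natural in each $V_j$. By the Peter–Weyl theorem there is a unique linear functional $\mu_\delta$ on the algebra $\mathcal O(N^k)$ of matrix coefficients such that
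$$\Theta_\delta=\int h_1\otimes\dots\otimes h_k\;d\mu_\delta(h).$$

Let $w$ be a tuple of words, without inverses, in $k$ letters and $\zeta$. Reading $\zeta$ as $z$ in $N$, we claim that
$$\mu_{w(\delta)}=w_*\mu_\delta.\tag{5}$$
Every such $w$ is a composite of the following operations:

* permute the entries, by conjugating with the symmetry;
* delete an entry, by colouring it with $\mathbf 1$;
* repeat an entry, by colouring it with a tensor product;
* adjoin $1$ or $\zeta$, by adding a straight or a once-twisted strand;
* multiply two entries, by giving them the same colour and feeding the output of one into the input of the other, framed so that two straight strands give a straight strand.

Each is a diagrammatic operation, and it has the corresponding effect on $h_1\otimes\dots\otimes h_k$. This proves (5).

**Step 2: $\mu_\delta$ is supported on $H^k$.** Let $V$ be a representation on which $H$ acts trivially, and consider a $V$-coloured strand. By (L2) we may, at the cost of a factor $x$, insert a new handle over which only this strand runs, once. Pulling one foot of that handle along the framed strand removes the detour. We then remove the handle again. So detours of $V$-coloured strands have no effect.

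Apply this to a repeated copy of $\delta_j$. It shows that $\mu_\delta$ vanishes on the ideal generated by the matrix entries of $h_j|_V-1_V$. As $j$ and $V$ vary, these entries generate the ideal of $H^k$, since $H$ is the kernel of $N\to N/H$. So $\mu_\delta$ is a complex measure on the finite set $H^k$.

**Step 3: weights.** Choose $\delta$ generating $\hat\pi(M)$ as a monoid. For a relation $w(\delta)=w'(\delta)$, formula (5) gives $(\mathrm{id},w)_*\mu_\delta=(\mathrm{id},w')_*\mu_\delta$. So $w(h)=w'(h)$ at every point $h$ of the support. Each such $h$ is therefore $\phi(\delta)$ for a unique $\phi\in\Phi(M)$.

Put $\mu(M,\phi)=\mu_\delta(\{\phi(\delta)\})$. By (5), every tuple $\epsilon\in\hat\pi(M)^l$ satisfies
$$\Theta_\epsilon=\sum_{\phi\in\Phi(M)}\mu(M,\phi)\;\phi(\epsilon_1)\otimes\dots\otimes\phi(\epsilon_l).\tag{6}$$
This identity characterises the weights $\mu(M,\phi)$. They are conjugation invariant because $\Theta_\epsilon$ is an intertwiner. By (L1) they are diffeomorphism invariants of $\mathbf H$-manifolds. The empty tuple gives $\langle M,\emptyset\rangle=\sum_\phi\mu(M,\phi)$.

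**Step 4: surgery.** Put $c=(|H|/x)^{1/2}$. The weights have three properties.

(a) We have $\mu(S^4)=1$, and $\mu$ is multiplicative under connected sum. Indeed, $\Phi(M\#M')=\Phi(M)\times\Phi(M')$, and we apply (6) to a tensor product of tangles.

(b) We have $\mu(S^1\times S^3,\phi)=c^{-2}$ for all $\phi$, by (L2).

(c) Let $M'$ be obtained by surgery on a framed circle $\ell$. Write $\ell$ as the trace closure of a strand with detour $\gamma$. By van Kampen's theorem, $\hat\pi(M')=\hat\pi(M)/\langle\!\langle\gamma\rangle\!\rangle$, and the same holds for the trace of the surgery. (The case $\gamma=1$ is the 0-framed unknot.) So $\phi$ extends over the trace exactly when $\phi(\gamma)=1$, and it then induces some $\phi'\in\Phi(M')$. By (L3), (6) and (4),
$$\mu(M',\phi')=c^2\mu(M,\phi).$$

Define $\omega(M,\phi)=c^{2-\chi}\mu(M,\phi)$, and extend it multiplicatively to disconnected manifolds. Every $\mathbf H$-bordism is a composite of single handle attachments. Handles of index 0 and 5 create or delete an $S^4$. Handles of index 1 and 4 perform or undo a connected sum, either of two components or with $S^1\times S^3$. Handles of index 2 and 3 perform or undo surgery on a circle, an operation that raises $\chi$ by 2.

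By (a)–(c), none of these changes $\omega$. So $\omega$ is a multiplicative function on the group $\Omega_4^{\mathbf H}$ with $\omega(\emptyset)=1$. It is therefore a homomorphism to $\mathbb C^\times$. ∎

## 4. Proof of Theorem B

Let $\Delta=\dim\mathcal B$, a positive real number. Let $\mathcal E=\mathrm{Rep}(H,u,z)$ be the symmetric centre, that is, the subcategory of transparent objects. Take $N=H$ and $R=R_{\mathcal E}$. On an irreducible $V$, the element $uz$ acts by a sign, which occurs in both $d_V$ and $\mathrm{tr}_V$. So $\mathrm{tr}_R$ is the regular character, and (4) holds.

We use three standard facts [BB, Ba].

* **(K1)** The evaluation of a ribbon graph in $\partial M_1$, with $P$ at each 1-handle, is invariant under isotopy and under 1-handle slides.
* **(K2)** Any strand may be slid over a component coloured by $R_{\mathcal B}$.
* **(K3)** A 0-framed $R_{\mathcal B}$-coloured circle around $X$ has value $\Delta\tau_X$, where $\tau_X$ projects onto the transparent part of $X$.

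Let $T\subset M$ be a closed $\mathcal E$-coloured framed graph. By general position it is isotopic to a ribbon graph in $\partial M_1\setminus L$, whose framing is completed by the outward normal. Define
$$\langle M,T\rangle=\Delta^{k_1-k_2}\langle K\cup T\rangle_{\mathcal B}.$$

*The value does not depend on the position of $T$.* The group $\hat\pi(M)$ is the quotient of $\hat\pi(\partial M_1)$ by the relations from the 2-handles. So two positions of $T$ differ by isotopies in $\partial M_1$, crossing changes of $T$ with $T\cup L$, double twists of edges, and slides over 2-handles. These preserve the value by (K1), transparency, $z^2=1$ and (K2), respectively.

*The value does not depend on the handle decomposition.* Any two decompositions are related by isotopies, handle slides, and births and deaths of 1–2 and 2–3 pairs [GS]. During these moves, $T$ can be kept in $\partial M_1\setminus L$ by an isotopy. Isotopies and slides preserve the value by (K1) and (K2). A split 1–2 pair contributes $1$. A split 2–3 pair contributes $\Delta$, which the normalisation cancels.

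An open graph in $B\#M$ is a closed graph in $M$ with one unlabelled coupon. Since the trace pairing is nondegenerate, it also has a well-defined value, computed by the corresponding open diagram. Axiom (L1) follows, because the disjoint union of Kirby diagrams represents the connected sum. Axiom (L2) holds with $x=\Delta$, because $P$ acts on $\mathcal E$ by averaging over $H$.

For (L3), choose the decomposition so that $\ell$ is the core of the first 1-handle, framed as a 0-framed meridian of its dotted circle. Surgery on $\ell$ replaces the dot by the framing 0 [GS, §5.4]. This lowers $k_1-k_2$ by 2. By (K3), it also replaces $P_X$ by
$$\Delta\tau_X=\Delta\sum_{V\in\mathrm{Irr}\,\mathcal E}d_V\,\mathrm{ptr}_V(P_{X\otimes V}),$$
where $\mathrm{ptr}$ is the partial trace. This identity is immediate for simple $X$. The sum on the right is the dotted circle together with an $R$-coloured meridian, so (L3) holds with $x=\Delta$.

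Proposition 3.1 and (2) now give Theorem B. ∎

## 5. A ribbon category from a unitary theory

A *theory with free boundary* is a TQFT on a larger cobordism category. Its objects are compact 3-manifolds, possibly with boundary. Its morphisms $Y_0\to Y_1$ are 4-manifolds with corners such that $\partial W=-Y_0\cup\partial_fW\cup Y_1$. The part $\partial_fW$ is called free. Declaring the whole boundary free gives a number $Z(W)$ for every compact $W$. Unitarity is defined as before.

We treat an ordinary unitary TQFT (the closed case) and a unitary theory with free boundary (the boundary case) together, with this notation.

| | closed case | boundary case |
|---|---|---|
| $F,\ Y,\ O$ | $S^2,\ S^3,\ S^4$ | $D^2,\ D^3,\ D^4$ |
| ambient manifolds $W$ | closed and connected | $\natural^k(S^1\times D^3)$, $k\ge0$ |
| framed oriented links $L$ | in $W$ | in $\partial W$ |
| exterior $E_L:\emptyset\to L\times F$ | $W\setminus\nu L$ | $W$, with $\partial W\setminus\nu L$ free |
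| gluing in $D^2\times F$ | surgery | attaching a 2-handle |

**Assume $\dim Z(Y)=1$.** The space $Z(Y)$ is an algebra whose unit is given by a 4-ball. The unit is nonzero, so its squared norm $\beta=Z(O)$ is positive.

The functor $\Sigma\mapsto Z(\Sigma\times F)$ is a unitary 2-dimensional TQFT. By [DJ], there are an orthonormal basis $(v_i)$ of $Z(S^1\times F)$ and numbers $s_i>0$ such that a connected surface $\Sigma$ with $p$ incoming and $q$ outgoing circles acts as
$$\sum_i s_i^{\chi(\Sigma)}\,|v_i^{\otimes q}\rangle\langle v_i^{\otimes p}|.\tag{7}$$
For a link whose components are coloured by indices $i_1,\dots,i_r$, put
$$\mathrm{ev}(W,L)=\beta^{-1}\langle v_{i_1}\otimes\dots\otimes v_{i_r},\,Z(E_L)\rangle.$$
By (7), gluing in $D^2\times F$ along a component amounts to summing over its colours $i$ with weights $s_i$. Since $\dim Z(Y)=1$, the function $\mathrm{ev}$ is multiplicative under (boundary) connected sum.

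We now define a linear category $\mathcal T$. Its objects are finite sequences of signed colours, and $X_i$ denotes a single positive point of colour $i$. Its morphisms are linear combinations of coloured framed oriented tangles.

* In the closed case, a tangle lies in some $B\#W$.
* In the boundary case, one side face of $B$ is declared free. A tangle lies in the free boundary of some $B\natural W$, where the sum is taken along that face.

In both cases the non-free part of $\partial B$ is $Y$, and tangles are taken up to diffeomorphism relative to $Y$.

Stacking and juxtaposition make $\mathcal T$ a ribbon category, as for ordinary tangles. The braiding and twist are natural because a tangle, together with its summand $W$, can be shrunk into a small ball and moved. In the closed case $\mathcal T$ is symmetric. Reflecting top to bottom and reversing the strands gives an antilinear involution $*$. Closed tangles are evaluated by $\mathrm{ev}$, which gives a numerical trace $\mathrm{tr}$.

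**Lemma 5.1.** On every morphism space of $\mathcal T$, the form $(f,g)\mapsto\mathrm{tr}(f^*g)$ is positive semidefinite and has finite rank.

*Proof.* By bending strands, it suffices to treat $\mathrm{Hom}(\mathbf 1,X)$. A tangle $S:\mathbf 1\to X$ determines a colour-preserving matching $m$ of the positive and negative points of $X$. Let $I_m$ be the corresponding abstract union of intervals. Let $n_i$ be the number of intervals of colour $i$, and put $s_X=\prod_is_i^{n_i}$. This number depends only on $X$.

Let $Y_X$ be the exterior of the points $X$ in $Y$. It is $S^3$ with balls removed, or $D^3$ with marked discs on its boundary. Put
$$Q_m=Y_X\cup(I_m\times F).$$
The exterior of $S$ is a cobordism from $\emptyset$ to the union of $Q_m$ and one $S^1\times F$ for each closed component. Pairing the latter with their basis vectors gives $\psi_S\in Z(Q_m)$.

For two matchings $m,m'$, form the closed coloured 1-manifold
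$$\ell_{m'm}=I_m\cup(X\times[0,1])\cup-I_{m'}.$$
Let $A_{m'm}=\ell_{m'm}\times[0,1]$ be a collar on it. Then
$$(Y_X\times[0,1])\cup(A_{m'm}\times F)$$
is a cobordism from $Q_m$ to $Q_{m'}\sqcup(\ell_{m'm}\times F)$. Pair each outer circle with the basis vector of its colour. This gives a map
$$\kappa_{m'm}:Z(Q_m)\to Z(Q_{m'}).$$

By (7) for an annulus, inserting $v_i$ on an incoming circle is the same as turning that circle round and pairing it with $v_i$. Unitarity therefore gives
$$\kappa_{m'm}^*=\kappa_{mm'},\qquad \beta\,\mathrm{ev}(S'^*S)=\langle\psi_{S'},\kappa_{m'm}\psi_S\rangle .\tag{8}$$
Here $S'$ has matching $m'$. The manifold assembled on the right of the second identity is the exterior of $S'^*S$ with a collar added.

Now consider the composite $\kappa_{m''m'}\kappa_{m'm}$. It is built like $\kappa_{m''m}$, except that the collar $A_{m''m}$ is replaced by
$$\Sigma=A_{m''m'}\cup_{I_{m'}}A_{m'm}.$$
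This surface is an ordinary cobordism from $\ell_{m''m}$ to the outer circles. Each component of $\Sigma$ has at least one outer circle, and all its outer circles have the same colour. The part of colour $i$ consists of annuli glued along $n_i$ intervals, so it has Euler characteristic $-n_i$. By (7),
$$\kappa_{m''m'}\kappa_{m'm}=s_X^{-1}\kappa_{m''m}.\tag{9}$$

Fix one matching $m_0$. (If there is none, the morphism space is zero.) Equations (8) and (9) give
$$\mathrm{ev}(S'^*S)=\beta^{-1}s_X\,\langle\kappa_{m_0m'}\psi_{S'},\ \kappa_{m_0m}\psi_S\rangle .$$
So the form is a positive multiple of one pulled back from the finite-dimensional Hilbert space $Z(Q_{m_0})$. ∎

The null morphisms of the trace pairing form a tensor $*$-ideal. The quotient has finite-dimensional morphism spaces and a positive involution. It has $\mathrm{End}(\mathbf 1)=\mathbb C$ because $\mathrm{ev}$ is multiplicative. It is therefore a $C^*$-category [Mü, §2.1].

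Let $\mathcal U$ be its completion under direct sums and subobjects. The braiding is unitary, cups and caps are adjoint, and left and right traces agree. So $\mathcal U$ is a semisimple unitary ribbon category. It may have infinitely many simple objects.

For an object $X$ of $\mathcal T$, take the tangle with one 1-handle in which all strands run from the bottom into one foot, over the handle, and from the other foot to the top. Its ambient manifold is $W=S^1\times Y$. Let $p_X$ be $\beta$ times this tangle.

**Lemma 5.2.** The $p_X$ extend to a natural self-adjoint idempotent on $\mathcal U$. The objects with $p_X=1$ form a tensor subcategory $\mathcal S$, closed under duals, direct sums and subobjects. Its objects are transparent and have trivial twist. Moreover,
$$\sum_is_i\,\mathrm{tr}(p_{X\otimes X_i})=\beta\,d_X\qquad\text{for all }X\in\mathcal U.\tag{10}$$

*Proof.* Any tangle can be shrunk and pushed over the handle, so $p$ is natural and extends to $\mathcal U$. Reflecting and rotating the picture show that $p$ is self-adjoint and compatible with duals. Since $Z(S^1\times Y)=\dim Z(Y)=1$, we have $p_{\mathbf 1}=1$.

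Sliding one handle over another gives
$$p_{X\otimes X'}(p_X\otimes1)=p_X\otimes p_{X'}.$$
For $X'=\mathbf 1$ this shows that $p$ is idempotent. In general it shows that $\mathcal S$ is closed under tensor products. Rotating one foot shows that the twist is trivial on the image of $p$. Moving one foot around other strands shows the same for double braidings.

Finally, let $f$ be an endomorphism of $X$ in $\mathcal T$. In $\sum_is_i\,\mathrm{tr}\big(p_{X\otimes X_i}(f\otimes1)\big)$, the sum over $i$ glues in $D^2\times F$ along a 0-framed circle running once over the handle. This cancels the handle and leaves $\beta\,\mathrm{tr}(f)$. Taking $f$ to represent a projection gives (10). ∎

**Lemma 5.3.** Let $\iota:\mathcal U\to\mathcal B$ be a ribbon functor to a unitary ribbon category with simple unit. Suppose that every object of $\mathcal B$ is a summand of some $\iota X$, and that $\iota(p_X)=P_{\iota X}$. Then $\mathcal B$ is a fusion category, and
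$$\sum_is_i[\iota X_i]=\beta R_{\mathcal B}.$$

*Proof.* Put $r=\sum_is_i[\iota X_i]$. Give the real Grothendieck ring of $\mathcal B$ the inner product in which the simple objects are orthonormal. Formula (10), applied to duals, says that $(r,[\iota X])=\beta d_X$.

By Frobenius reciprocity, $r[\iota X]-d_Xr$ is then orthogonal to every $[\iota X']$. It also lies in the span of these classes. Hence $r[\iota X]=d_Xr$.

The coefficients of $r$ are nonnegative, and the coefficient of $\mathbf 1$ is $\beta>0$. So every summand of every $\iota X$ lies in the finite support of $r$, and $\mathcal B$ is a fusion category.

Choose $X$ such that $\iota X$ contains every simple object. Multiplication by $[\iota X]$ is a strictly positive matrix, and both $r$ and $R_{\mathcal B}$ are positive eigenvectors. By the Perron–Frobenius theorem they are proportional. Comparing the coefficients of $\mathbf 1$ gives the factor $\beta$. ∎

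## 6. Proof of Theorem D

Apply §5 in the closed case. The category $\mathcal U$ is symmetric. By the Doplicher–Roberts theorem [DR], $\mathcal U\simeq\mathrm{Rep}(N,z,z)$ for a compact group $N$ and a central element $z$ with $z^2=1$.

The subcategory $\mathcal S$ is $\mathrm{Rep}(N/H)$ for a closed normal subgroup $H$. This subgroup contains $z$, because $\mathcal S$ has trivial twist. Since $H$ is normal, $p$ is the projection onto the $H$-invariants.

Restriction to $H$ satisfies the hypotheses of Lemma 5.3. So $H$ has finitely many irreducible representations, and is therefore finite. The lemma also shows that $R=\beta^{-1}\sum_is_i[X_i]$ satisfies (4).

A $\mathcal U$-coloured graph in $B\#M$ defines a morphism of $\mathcal U$. Replace its edges by parallel strands carrying the projections that define their colours, and replace its coupons by linear combinations of tangles representing their labels. The choice of representatives does not matter: after any closure, the complement of a coupon is again a tangle, and so it pairs to zero with null morphisms.

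Axiom (L1) holds by construction. Axiom (L2) holds with $x=\beta^{-1}$, by the definition of $p$. Axiom (L3) holds with the same $x$, because surgery amounts to colouring by $\sum_is_i[X_i]=\beta R$.

We have $\langle M,\emptyset\rangle=Z(M)/\beta$. Proposition 3.1 now gives Theorem D, with $c=(\beta|H|)^{1/2}$. ∎

## 7. Proof of Theorem C

**Proposition 7.1.** Let $Z$ be a unitary theory with free boundary. Suppose that $Z(D^4)\ne0$, and that the state spaces of $D^3$, $S^2\times[0,1]$ and $S^3$ have dimension at most one. Then there are a unitary ribbon fusion category $\mathcal B$ and $a>0$ such that, for all $M$,
$$Z(M)=Z(S^4)\,a^{\chi-2}\,I_{\mathcal B}(M).$$

*Proof.* Cutting $D^4$ along $D^3$ shows that $\dim Z(D^3)=1$. Apply §5 in the boundary case.

We use Müger's crossed product [Mü, §3], which does not require finitely many simple objects. Given a subcategory $\mathcal S$ as in Lemma 5.2, it provides a unitary ribbon category $\mathcal B=\mathcal U\rtimes\mathcal S$ with simple unit and a ribbon functor $\iota:\mathcal U\to\mathcal B$. Every object of $\mathcal B$ is a summand of some $\iota X$, and
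$$\mathrm{Hom}(\mathbf 1,\iota X)\cong\bigoplus_{V\in\mathrm{Irr}\,\mathcal S}\mathrm{Hom}(V,X)\otimes\mathbb C^{d_V}.$$
So $\iota$ sends objects of $\mathcal S$ to multiples of $\mathbf 1$, and sends the other simple objects to objects not containing $\mathbf 1$. Hence $\iota(p_X)=P_{\iota X}$, and Lemma 5.3 applies.

In a Kirby diagram, a 1-handle is $\beta^{-1}p$ and a 2-handle is the colour $\sum_is_i[X_i]$. Applying $\iota$ gives
$$Z(M_2)=\beta^{1+k_2-k_1}\langle K\rangle_{\mathcal B}.$$
In particular $Z(S^2\times D^2)=\beta a$, where $a=\beta\dim\mathcal B$.

A 3-handle is a cobordism $S^2\times[0,1]\to\emptyset$. So is the collar that turns $S^2\times[0,1]$ into free boundary. The covector of the collar is nonzero, because $Z(D^4)$ factors through it. The two covectors are therefore proportional, so attaching a 3-handle always multiplies $Z$ by the same constant. Cancelling the 2-handle of $S^2\times D^2$ shows that this constant is $a^{-1}$.

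The same argument for $S^3$ shows that attaching a 4-handle multiplies $Z$ by $Z(S^4)/\beta$. Thus
$$Z(M)=Z(S^4)\,a^{-k_3}\beta^{k_2-k_1}\langle K\rangle_{\mathcal B}.$$
Now use (2) and $\chi-2=k_2-k_1-k_3$. ∎

It remains to give each twisted gauge theory a free boundary.

**Lemma 7.2.** For every supergroup $\mathbf H$ there is a surjection of supergroups $\mathbf\Gamma\to\mathbf H$ such that $\Omega_4^{\mathbf\Gamma}$ and $\Omega_4^{\mathrm{Spin}}$ have the same image in $\Omega_4^{\mathbf H}$.

*Proof.* Every finite group $A$ is a quotient of a free profinite group. Such a group has cohomological dimension at most one, and its cohomology is the colimit of the cohomology of its finite quotients [Se, Ch. I]. So some finite group $A'$ surjects onto $A$ and kills the finite groups $H^q(A;\mathbb Z/2)$ and $H^q(A;\mathbb Q/\mathbb Z)$ for $2\le q\le4$. Dually, $A'\to A$ induces zero on $H_q(-;\mathbb Z/2)$ and $H_q(-;\mathbb Z)$ in these degrees.

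The Atiyah–Hirzebruch spectral sequence gives the reduced group $\widetilde\Omega_4^{\mathrm{Spin}}(BA)$ a natural filtration of length three. Its quotients are subquotients of $H_2(A;\mathbb Z/2)$, $H_3(A;\mathbb Z/2)$ and $H_4(A;\mathbb Z)$. A composite $\Gamma_0\to H$ of three surjections as above therefore induces zero on $\widetilde\Omega_4^{\mathrm{Spin}}$.

Take $\Gamma=\Gamma_0\times\mathbb Z/2$, with the generator of $\mathbb Z/2$ as its distinguished element, mapping to $z$. Then $\Omega_4^{\mathbf\Gamma}=\Omega_4^{\mathrm{Spin}}(B\Gamma_0)$, and the map to $\Omega_4^{\mathbf H}$ factors through $\Omega_4^{\mathrm{Spin}}(BH)$. ∎

*Proof of Theorem C.* Fix $\mathbf\Gamma$ as in Lemma 7.2.

**Extending the character.** The signature embeds $\Omega_4^{\mathrm{Spin}}$ in $\mathbb Z$. After multiplying $\omega$ by a suitable $b^{-\sigma}$, we may assume that it is trivial on the image of $\Omega_4^{\mathbf\Gamma}$. The signature detects $\Omega_4^{\mathbf H}\otimes\mathbb Q$, so the quotient by this image is torsion. Hence $\omega$ takes values in $U(1)$.

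A *field* on a manifold with free boundary is an $\mathbf H$-structure together with a lift to a $\mathbf\Gamma$-structure on the free boundary. The fields on $W$ form an essentially finite groupoid $\mathcal F(W)$. Manifolds with fields define the relative bordism groups $\Omega_*^{\mathrm{rel}}$, and the sequence
$$\Omega_4^{\mathbf\Gamma}\to\Omega_4^{\mathbf H}\to\Omega_4^{\mathrm{rel}}$$
is exact. Since $U(1)$ is divisible, $\omega$ extends to a homomorphism $\Omega_4^{\mathrm{rel}}\to U(1)$.

**The classical theory.** Let $\Pi$ be the symmetric monoidal category whose objects are 3-manifolds with fields, and whose morphisms are cobordisms with fields, taken up to bordism relative to their ends. By the Pontryagin–Thom construction, $\Pi$ is a Picard groupoid with $\pi_0=\Omega_3^{\mathrm{rel}}$ and $\pi_1=\Omega_4^{\mathrm{rel}}$. Its symmetry invariant $\pi_0\to\pi_1$ is multiplication by $\eta$, the nonbounding spin circle.

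Any pair of homomorphisms on $\pi_0$ and $\pi_1$ that respects the symmetry invariants is induced by a symmetric monoidal functor of Picard groupoids [JS, §3]. So there is such a functor $\lambda$ from $\Pi$ to Hermitian super lines and even unitary maps, inducing $\omega$ on $\pi_1$. The line $\lambda(Q,\phi)$ is odd exactly when $\omega(\eta[Q,\phi])=-1$.

**Summing over fields.** Mapping cylinders make $\lambda$ a line bundle over each groupoid $\mathcal F(Q)$. Let $Z(Q)$ be its space of invariant sections, with inner product $\sum_{[\phi]}\langle t(\phi),s(\phi)\rangle/|\mathrm{Aut}\,\phi|$. For $W:Q_0\to Q_1$, define $Z(W)$ by
$$\langle t,Z(W)s\rangle=\sum_{[\phi]\in\pi_0\mathcal F(W)}\frac{\langle t(\phi|_{Q_1}),\ \lambda(W,\phi)\,s(\phi|_{Q_0})\rangle}{|\mathrm{Aut}\,\phi|}.\tag{11}$$
This is the usual finite path integral [FQ], [RS, §2]. The groupoid of fields on a glued manifold is the homotopy fibre product of those on the pieces, and disjoint unions give products. So $Z$ is a symmetric monoidal functor to super vector spaces.

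*All state spaces are even.* The distinguished central element of $\Gamma$ gives an automorphism of every field $\phi$ on $Q$. Its mapping torus and that of the identity are the products of $(Q,\phi)$ with the two spin circles. So it acts on $\lambda(Q,\phi)$ by $\omega(\eta[Q,\phi])$. Invariant sections therefore vanish wherever $\lambda$ is odd.

*The theory is unitary.* The product $W\times[0,1]$ is a bordism, relative to the ends, from $\overline W\circ W$ to the cylinder on $Q_0$. It identifies $\mathcal F(W)$ with $\mathcal F(\overline W)$, compatibly with restriction to $Q_0$ and $Q_1$. Corresponding fields are mutually inverse in $\Pi$. Since $\lambda$ is unitary, (11) gives $Z(\overline W)=Z(W)^*$.

**Conclusion.** The groupoids of fields on $D^3$, $S^3$ and $S^2\times[0,1]$ are $B\Gamma$, $BH$ and $B\Gamma\times_{BH}B\Gamma$. All three are connected, the last because $\Gamma\to H$ is surjective. So their state spaces have dimension at most one. Moreover,
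$$Z(D^4)=|\Gamma|^{-1},\qquad Z(S^4)=|H|^{-1},\qquad Z(M)=|H|^{-1}DW_{\mathbf H,\omega}(M).$$
Proposition 7.1 completes the proof. ∎

## 8. The corollaries

*Proof of Corollary E.* The invariant $I_{\mathcal C}$ is multiplicative under connected sum. It is nonzero on $S^2\times S^2$ by Theorems A and B. So condition 3 implies condition 1, which clearly implies condition 2.

Assume condition 2. For the unitary modular category $SU(2)_k$, the invariant is
$$(\dim\mathcal B)^{1-\chi/2}\,e^{2\pi ic_k\sigma/8},\qquad c_k=\frac{3k}{k+2}.$$
Absolute values show that $M$ and $M'$ have the same Euler characteristic. The phases, for all $k$, show that they have the same signature. By Theorem C, all the invariants $DW_{\mathbf H,\omega}$ agree on $M$ and $M'$.

We finish with the counting argument of [RS], which goes back to Lovász. Characters determine finitely supported measures on an abelian group. So for every $\mathbf H$, the multisets
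$$\{[M,\phi]\}_{\phi\in\Phi(M)}\qquad\text{and}\qquad\{[M',\phi']\}_{\phi'\in\Phi(M')}$$
in $\Omega_4^{\mathbf H}$ coincide. Sort the homomorphisms by their images and use induction on $|H|$. The multisets then still coincide when only surjections are counted.

Take $\mathbf H=(\hat\pi(M),\zeta)$, which is finite. There is a surjection $\psi:\hat\pi(M')\to\hat\pi(M)$ with $[M',\psi]=[M,\mathrm{id}]$. By symmetry the two groups have the same order, so $\psi$ is an isomorphism.

The classifying space of $\mathbf H$-structures fibres over $BSO$ with fibre $BH$. Both manifolds map to it by 2-connected maps, so it is their common 1-type. (Tangential and normal 1-types correspond under inversion in $BSO$.) Kreck's theorem [Kr, Theorem C] says that closed 4-manifolds with equal Euler characteristics and bordant normal 1-smoothings are stably diffeomorphic. This is condition 3.

Finally, Teichner [Te, Example 5.2.4] constructed homotopy equivalent closed oriented 4-manifolds with finite fundamental group that are not stably diffeomorphic. By the equivalence of conditions 2 and 3, some unitary $I_{\mathcal B}$ distinguishes them. Their Euler characteristics agree, so $CY_{\mathcal B}$ distinguishes them too. ∎

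*Proof of Corollary F.* For a unitary modularisable category, the invariant of the symmetric centre counts homomorphisms from $\pi_1M$ to a finite group [BB]. The invariant of the modularisation depends only on $\chi$ and $\sigma$. The conjecture would therefore make $I_{\mathcal B}(M)$ a function of $(\pi_1M,\chi,\sigma)$.

Take $H=(\mathbb Z/2)^4$ and $z=1$. An $\mathbf H$-structure is then a quadruple of classes $y_1,\dots,y_4\in H^1(M;\mathbb Z/2)$. Put
$$\omega[M,\phi]=(-1)^{\langle y_1y_2y_3y_4,[M]\rangle},$$
and let $\mathcal B$ be the unitary category given by Theorem C.

We have $I_{\mathcal B}(\mathbb{CP}^2)\ne0$, and $\zeta=1$ in $\hat\pi(\mathbb{CP}^2)$. By Theorem B, the symmetric centre of $\mathcal B$ has trivial twist. Its dimensions are positive, so $\mathcal B$ is modularisable.

Let $M$ be the boundary of an oriented 5-dimensional thickening of the 2-skeleton of $T^4$, and let $M'=T^4\#3(S^2\times S^2)$. Both have $\pi_1=\mathbb Z^4$, $\chi=6$ and $\sigma=0$. Every $\mathbf H$-structure on $M$ extends over the thickening, so
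$$DW_{\mathbf H,\omega}(M)=2^{16}=65536.$$
On the other hand,
$$DW_{\mathbf H,\omega}(M')=\sum_{A\in\mathrm{Mat}_4(\mathbb F_2)}(-1)^{\det A}=2^{16}-2\,|GL_4(\mathbb F_2)|=25216.$$
Hence $I_{\mathcal B}(M)\ne I_{\mathcal B}(M')$. ∎
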